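\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcC}{\mathcal C}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{exmple}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\begin{center}
{\bf\Large Elliptic dihedral covers via Abel's theorem\\[2pt]
and\\[2pt]
an elementary proof for Tokunaga's Zariski pairs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

We work over $\CC$, and $p$ always denotes an odd prime. A \emph{$D_{2p}$-cover} is a finite Galois cover $\pi:X\to Y$ of normal projective varieties with group
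\[
D_{2p}=\langle\sigma,\tau\mid\sigma^2=\tau^p=(\sigma\tau)^2=1\rangle .
\]
It factors through $D(X/Y):=X/\langle\tau\rangle$, as a cyclic cover $\beta_2(\pi):X\to D(X/Y)$ followed by a double cover $\beta_1(\pi):D(X/Y)\to Y$.

\begin{defin}
Let $S\to\PP^1$ be a relatively minimal elliptic surface with zero section $O$ and inversion $\sigma_f$. Let $f:S\to\widehat\Sigma_d:=S/\langle\sigma_f\rangle$ be the quotient map; its target is a blow-up of a rational ruled surface $\Sigma_d$. An \emph{elliptic $D_{2p}$-cover} attached to $S$ is a $D_{2p}$-cover $\pi:X\to\widehat\Sigma_d$ with $D(X/\widehat\Sigma_d)=S$ and $\beta_1(\pi)=f$.
\end{defin}

Tokunaga \cite{T} showed that divisibility by $p$ in the Mordell--Weil group decides which horizontal branch loci such covers can have. He used this to find Zariski pairs of degree $7$. This article gives short proofs of his main results, Theorems~\ref{thm:main} and~\ref{thm:main1}, and of the application, Theorem~\ref{thm:zpair}. The three theorems are numbered as in the preprint \cite{T}.

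\begin{defin}
Two reduced plane curves $B_1,B_2$ have the \emph{same combinatorics} if their irreducible components, singular points and local branches correspond bijectively, respecting degrees, local topological types and incidence. They form a \emph{Zariski pair} if, in addition, no homeomorphism of $\PP^2$ carries $B_1$ to $B_2$.
\end{defin}

See \cite{ACT} for the history of this notion. The curves of \cite{T} are the following.

\medskip
\noindent{\bf Line-conic arrangement 1.} Take smooth conics $C_1,C_2$ and lines $L_1,\dots,L_4$ such that:
\begin{enumerate}
\item[(i)] $L_1$ and $L_2$ cut $C_1$ transversely, in $\{P_1,P_2\}$ and $\{P_3,P_4\}$ respectively;
\item[(ii)] $C_2$ touches $L_1$ and $L_2$, and meets $C_1$ with multiplicities $(2,2)$ (type $(a)$) or $(4)$ (type $(b)$);
\item[(iii)] $L_3\ni P_1,P_3$ and $L_4\ni P_1,P_4$, and both lines are transverse to $C_2$.
\end{enumerate}
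Set $B_1=C_1+C_2+L_1+L_2+L_3$ and $B_2=C_1+C_2+L_1+L_2+L_4$.

\medskip
\noindent{\bf Line-conic arrangement 2.} Take smooth conics $C_1,C_2,C_3$ and lines $L_1,L_2$ such that:
\begin{enumerate}
\item[(i)] $C_1\cap C_2$ consists of four points $P_1,\dots,P_4$;
\item[(ii)] $C_3$ meets each of $C_1,C_2$ with even multiplicities only (the type is $(a)$, $(b)$ or $(c)$ according as there are four, three or two points of contact in all);
\item[(iii)] $L_1\ni P_1,P_3$ and $L_2\ni P_1,P_4$, and both lines are transverse to $C_3$.
\end{enumerate}
Set $B_1=C_1+C_2+C_3+L_1$ and $B_2=C_1+C_2+C_3+L_2$.

\begin{thm}\label{thm:zpair}
{\rm (i)} For Line-conic arrangement 1, $(B_1,B_2)$ is a Zariski pair.

{\rm (ii)} Let $C_1,C_2$ be smooth conics meeting in four points $P_1,\dots,P_4$, and let $L_i$ be the line $P_1P_{i+2}$ $(i=0,1,2)$. Let $z_o\in C_1\setminus C_2$ be a point whose tangent line to $C_1$ does not touch $C_2$. Then exactly three reduced conics through $z_o$ meet each of $C_1,C_2$ with even multiplicities only. They are smooth, and can be labelled $C_3^{(0)},C_3^{(1)},C_3^{(2)}$ so that, for $i=1,2$,
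\[
(C_1+C_2+C_3^{(i)}+L_1,\ C_1+C_2+C_3^{(i)}+L_2)
\]
is a Zariski pair whenever both curves have the combinatorics of Line-conic arrangement 2.
\end{thm}

\begin{rem}
In \cite{T} each arrangement is subject to one more condition, on the tangent lines at the points of contact. We do not need it. The hypothesis $z_o\notin C_2$ is tacit in \cite{T}; the proof shows that without it no conic as in (ii) exists.
\end{rem}

In \cite{T}, the covers of Theorem~\ref{thm:main} are built from relations in the N\'eron--Severi group. This uses Shioda's theorems \cite{Shioda}, the action of $\sigma_f$ on each Kodaira fiber, and an existence criterion from \cite{T94}. The later treatment in \cite{BT} also builds its covers from divisor relations on the surface. We work on the generic fiber only. Abel's theorem gives a function $g$, and the cover is obtained by adjoining a $p$-th root of $g/\sigma_f^*g$. The vertical branch curves then have the required form automatically. For the other implication we follow the idea of \cite{T}, moved to the generic fiber.

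The proof of Theorem~\ref{thm:zpair} in \cite{T} applies Theorem~\ref{thm:main} to a rational elliptic surface obtained from the double plane branched along a quartic in $B_i$. It needs the height pairing and the tables of \cite{OS}. Examples of these pairs were distinguished again in \cite{ASSTT}, by Zariski--van Kampen computations, and the realization spaces for type $(a)$ were studied in \cite{BTY} by means of elliptic surfaces. Bannai's splitting type \cite{Ba} is another invariant of the double plane branched along the quartic.

We branch along the \emph{inscribed conic} instead. This attaches a sign to each $P_i$, and the remaining line serves only to mark two of the four points. The curves $B_1$ and $B_2$ differ in whether the marked points have equal signs. Neither dihedral covers nor elliptic surfaces are needed, and all five types are treated at once.

The tools for this are known. We count components of a preimage, which is a variant of Shirane's connected number \cite{Shirane} and is close to the linking invariant of \cite{GM}. Connected numbers were applied to other conic-line arrangements in \cite{BGS}. Double covers branched along a contact conic appear in \cite{BS}, and double covers of nodal arrangements are described by gluing data in \cite{BMSTY}. The equations for conics in double contact are classical \cite{Salmon}. What is added here is the observation that these tools suffice for Theorem~\ref{thm:zpair}. We do not treat the further remark in \cite[\S5]{T} on fundamental groups.

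Sections 1 and 2 contain the two facts needed for Theorem~\ref{thm:main}, which is proved in \S3. Theorem~\ref{thm:main1} follows in \S4. The proof of Theorem~\ref{thm:zpair}, in \S5, is independent of \S\S1--4.

\section{$D_{2p}$-covers}

Put $K=\CC(S)$ and $k=\CC(\widehat\Sigma_d)$, the fixed field of $\sigma_f^*$. By normalization, elliptic $D_{2p}$-covers attached to $S$ correspond to Galois extensions of $k$ with group $D_{2p}$ that contain $K$. We write $v_\Gamma$ for the order of vanishing along an irreducible curve $\Gamma$.

\begin{lem}\label{lem:kummer}
These extensions are exactly the fields $K(\sqrt[p]{\theta})$, where $\theta\in K$ is not a $p$-th power and $\theta\cdot\sigma_f^*\theta=1$. The branch locus $\Delta_{\beta_2(\pi)}$ is the union of the curves $\Gamma\subset S$ with $p\nmid v_\Gamma(\theta)$.
\end{lem}

\begin{proof}
Let $\zeta=e^{2\pi i/p}$. Given $\theta$, put $\xi=\sqrt[p]\theta$. Extend $\mathrm{id}_K$ by $\tau(\xi)=\zeta\xi$, and extend $\sigma_f^*$ by $\sigma(\xi)=1/\xi$. These automorphisms generate $D_{2p}$, and $[K(\xi):k]=2p$.

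Conversely, let $M$ be such an extension. As $M/K$ is cyclic, some $\eta\in M^\times$ satisfies $\tau(\eta)=\zeta\eta$. Since $\tau\sigma=\sigma\tau^{-1}$, the element $\xi=\eta/\sigma(\eta)$ satisfies $\tau(\xi)=\zeta^2\xi\ne\xi$ and $\sigma(\xi)=1/\xi$. So $M=K(\xi)$, and we take $\theta=\xi^p$.

If $\Gamma'$ lies over $\Gamma$ with ramification index $e$, then $p\,v_{\Gamma'}(\xi)=e\,v_\Gamma(\theta)$. Hence $p\nmid v_\Gamma(\theta)$ forces $e=p$. Near a point on no such curve, $\theta$ is a unit times a $p$-th power, because $S$ is smooth. The cover is \'etale there.
\end{proof}

\section{Elliptic surfaces}

Let $E$ be the generic fiber of $S$. It is an elliptic curve over $\CC(\PP^1)$ with function field $K$, and its rational points form the group $\MW(S)$ of sections. We write $\dot+$ and $[m]$ for addition and multiplication by $m$ in this group. The closed points of $E$ are the irreducible horizontal curves on $S$. Thus, for $g\in K^\times$, the divisor $\dv_E g$ is the horizontal part of the divisor of $g$ on $S$.

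For a divisor $D$ on $E$, let $s(D)\in\MW(S)$ be the sum of its geometric points, counted with multiplicity. This is the map written $\tilde\psi$ in \cite{T}; compare \cite[\S1]{BT}. It is additive, and $s(\sigma_f^*D)=[-1]s(D)$. We need only Abel's theorem.

\begin{thm}[{\cite[III.3.5 and III.3.5.1]{Sil}}]\label{thm:abel}
A divisor $D$ on $E$ equals $\dv_E g$ for some $g\in K^\times$ if and only if $\deg D=0$ and $s(D)=O$.
\end{thm}

\section{Elliptic $D_{2p}$-covers of a rational ruled surface}

\begin{thm}\label{thm:main}
Let $\mcC=C_1+\dots+C_r$ $(r\ge1)$ be a sum of distinct irreducible horizontal curves on $S$, with no component in common with $\sigma_f^*\mcC$. The following are equivalent.
\begin{enumerate}
\item[\rm(I)] There is an elliptic $D_{2p}$-cover $\pi$ attached to $S$ with
\[
\Delta_{\beta_2(\pi)}=\Supp(\mcC+\sigma_f^*\mcC+\Xi+\sigma_f^*\Xi),
\]
where $\Xi\ge0$ is vertical and has no component in common with $\sigma_f^*\Xi$.
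\item[\rm(II)] There are integers $1\le a_i<p$ with
\[
[a_1]s(C_1)\dot+\cdots\dot+[a_r]s(C_r)\in[p]\MW(S).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(I) $\Rightarrow$ (II). Take $\theta$ as in Lemma~\ref{lem:kummer}. From $\theta\cdot\sigma_f^*\theta=1$ we get
\begin{equation}\label{eq:anti}
v_{\sigma_f^*\Gamma}(\theta)=-v_\Gamma(\theta)\quad\text{for every irreducible curve }\Gamma\subset S.
\end{equation}
Choose $1\le a_i<p$ with $a_i\equiv v_{C_i}(\theta)\pmod p$, and put $D=\sum a_iC_i$. Then $\dv_E\theta=D-\sigma_f^*D+pD'$ for some divisor $D'$ on $E$. Applying $s$ gives $[2]s(D)\in[p]\MW(S)$. As $p$ is odd, $s(D)\in[p]\MW(S)$.

(II) $\Rightarrow$ (I). Put $D=\sum a_iC_i$ and write $s(D)=[p]s_o$. By Theorem~\ref{thm:abel} there is $g\in K^\times$ with $\dv_E g=D-ps_o-(\deg D-p)O$. The function $\theta=g/\sigma_f^*g$ satisfies $\theta\cdot\sigma_f^*\theta=1$ and
\[
\dv_E\theta=D-\sigma_f^*D-p(s_o-\sigma_f^*s_o).
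\]
So the horizontal curves with $p\nmid v_\Gamma(\theta)$ are exactly the $C_i$ and the $\sigma_f^*C_i$. In particular $\theta$ is not a $p$-th power, and Lemma~\ref{lem:kummer} gives a cover with the required horizontal branch locus. By \eqref{eq:anti}, $\sigma_f$ permutes the vertical branch curves and maps none of them to itself. Let $\Xi$ consist of one curve from each orbit.
\end{proof}

\section{Applications}

Write $\MW(S)=M_o\oplus\MW(S)_{\rm tor}$. Let $s_1,s_2$ be part of a basis of $M_o$, and put $s_3=[2]s_1$.

\begin{thm}\label{thm:main1}
For every odd prime $p$, the divisor $s_i+s_3+\sigma_f^*(s_i+s_3)$ is the horizontal part of $\Delta_{\beta_2(\pi)}$ for some elliptic $D_{2p}$-cover $\pi$ attached to $S$ if $i=1$, and for no such cover if $i=2$.
\end{thm}

\begin{proof}
The six sections $[\pm1]s_j$ are distinct. We have $[p-2]s_1\dot+s_3=[p]s_1$, whereas $[a]s_2\dot+[b]s_3\in[p]\MW(S)$ forces $p\mid a$. Now apply Theorem~\ref{thm:main}, noting that the proof of (I) $\Rightarrow$ (II) used only the horizontal part of the branch locus.
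\end{proof}

\section{Proof of Theorem~\ref{thm:zpair}}

We treat the two arrangements together, with the notation
\[
(A_1,A_2,C,L,L')=
\begin{cases}
(C_1,\ L_1+L_2,\ C_2,\ L_3,\ L_4)&\text{in arrangement 1},\\
(C_1,\ C_2,\ C_3,\ L_1,\ L_2)&\text{in arrangement 2}.
\end{cases}
\]
Put $\mcQ=A_1+A_2$, so that $B_1=\mcQ+C+L$ and $B_2=\mcQ+C+L'$. The four points $P_i$ are distinct in arrangement 1 as well, since otherwise $L_3$ or $L_4$ would be one of the tangents $L_1,L_2$ of $C$. The conic $C$ avoids the nodes of $\mcQ$, because it cannot touch both branches of a node.

Let $F$ be a quadratic form defining $C$. The next lemma does not involve $L$ or $L'$.

\begin{lem}\label{lem:sign}
There are linear forms $l_1,l_2$, each unique up to sign, such that $F-l_j^2$ is an equation of $A_j$. Each of the lines $l_1=l_2$ and $l_1=-l_2$ contains exactly two of the $P_i$, and each $P_i$ lies on exactly one of these lines.
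\end{lem}

\begin{proof}
The divisor cut on $C$ by $A_j$ is twice a divisor of degree $2$. The latter is cut out by a unique line $l_j=0$, a chord or a tangent of $C$. If $F_j$ defines $A_j$, then $F_j/l_j^2$ has no zeros or poles on $C$, so it is a constant $c'\ne0$ there. Hence $F_j=cF+c'l_j^2$, and $c\neq0$ because $A_j$ is reduced. Rescaling $F_j$ and $l_j$ gives $F_j=F-l_j^2$. Since $F$ and $l_j^2$ are linearly independent, this fixes the scale of $l_j^2$.

At $P_i$ we have $l_1^2=l_2^2=F\ne0$, so
\[
\varepsilon_i:=(l_1/l_2)(P_i)=\pm1 .
\]
The forms $l_1\pm l_2$ are nonzero, as $A_1\ne A_2$. A line contains at most two points of the smooth conic $A_1$, so each sign occurs twice.
\end{proof}

The signs divide $\{P_1,\dots,P_4\}$ into two pairs. We call this the \emph{partition of $C$}.

\begin{prop}\label{prop:top}
If the partition of $C$ is not $\{P_1,P_2\},\{P_3,P_4\}$, then $(B_1,B_2)$ is a Zariski pair.
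\end{prop}

\begin{proof}
By B\'ezout's theorem, $L$ meets $\mcQ$ only at $P_1$ and $P_3$, and these are ordinary triple points of $B_1$. The other singular points on $L$ are the two nodes $L\cap C$. The same holds for $L'$, with $P_4$ in place of $P_3$. As $P_3$ and $P_4$ lie on the same components of $\mcQ$, the two curves have the same combinatorics. By symmetry we may assume
\[
\varepsilon_1=\varepsilon_3=-\varepsilon_2=-\varepsilon_4 .
\]

Suppose that a homeomorphism $h$ of $\PP^2$ carries $B_1$ to $B_2$. It preserves the number of branches at each point. All branches are smooth, so $h$ respects the singular points, and hence the irreducible components, which are the closures of the connected components of the smooth locus. In both curves, $C$ is the only component containing no triple point, and $\mcQ$ is the union of the components containing a double point outside $C$. Therefore $h(C)=C$ and $h(\mcQ)=\mcQ$, and $h$ maps
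\[
W=\mcQ\setminus(C\cup\{P_1,P_3\})\quad\text{onto}\quad
W'=\mcQ\setminus(C\cup\{P_1,P_4\}).
\]

Consider the unramified double cover
\[
\rho:V=\{x\in\CC^3\mid F(x)=1\}\longrightarrow\PP^2\setminus C .
\]
The affine quadric $V$ is homeomorphic to the tangent bundle of the $2$-sphere, so $\rho$ is the universal cover. Thus $h$ lifts to a homeomorphism of $V$ that maps $\rho^{-1}(W)$ onto $\rho^{-1}(W')$.

By Lemma~\ref{lem:sign}, $\rho^{-1}(A_j\setminus C)$ is the disjoint union of the two closed sets
\[
A_j^{\pm}=V\cap\{l_j=\pm1\},
\]
each a copy of $A_j\setminus C$. These sheets stay connected when points over the $P_i$ are deleted. (If $A_2$ is a line pair, its node is not on $C$ and is none of the $P_i$.) The sheets $A_1^\alpha$ and $A_2^\beta$ meet exactly over those $P_i$ with $\varepsilon_i=\alpha\beta$.

In $\rho^{-1}(W)$ the sheets meet only over $P_2$ and $P_4$, which have equal signs. Each sheet over $A_1$ then meets just one sheet over $A_2$, and $\rho^{-1}(W)$ has two components. In $\rho^{-1}(W')$ they meet over $P_2$ and $P_3$, which have opposite signs. Each sheet over $A_1$ then meets both sheets over $A_2$, and $\rho^{-1}(W')$ is connected. This is a contradiction.
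\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zpair} {\rm(i)}]
Suppose $\varepsilon_1=\varepsilon_2$. Then $L_1=P_1P_2$ is one of the lines $l_1=\pm l_2$. On it we have $F-l_1^2=F-l_2^2=0$, so $L_1$ lies in the smooth conic $C_1$, which is absurd. Hence Proposition~\ref{prop:top} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zpair} {\rm(ii)}]
By hypothesis no common tangent of $C_1$ and $C_2$ passes through $z_o$. This rules out line pairs. Indeed, if one line of a pair with even multiplicities met $C_j$ in two distinct points, the other line would pass through both points and coincide with it. So both lines would be common tangents.

We show that each of the three partitions of $\{P_1,\dots,P_4\}$ into pairs belongs to exactly one smooth conic through $z_o$. Fix a partition, an equation $F_1$ of $C_1$, and a vector representing $z_o$. The two lines joining the pairs form a member of the pencil spanned by $C_1$ and $C_2$, different from both. Hence $C_2$ has a unique equation $F_2$ such that $F_1-F_2$ defines this line pair. Neither line contains $z_o$, so we can write
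\begin{equation}\label{eq:uv}
F_1-F_2=uv,\qquad u(z_o)=v(z_o),
\end{equation}
with independent linear forms $u,v$. They are unique up to order and a common sign.

\emph{Existence.} Put $l_1=(u-v)/2$, $l_2=(u+v)/2$ and
\begin{equation}\label{eq:F}
F:=F_1+l_1^2=F_2+l_2^2 .
\end{equation}
Then $F(z_o)=0$. If $F$ were degenerate, it would vanish on a line through $z_o$. On that line $F_j=-l_j^2$ for $j=1,2$, so the line would be a common tangent. Thus $F$ defines a smooth conic. By \eqref{eq:F}, it meets $C_1$ and $C_2$ with even multiplicities and has the given partition.

\emph{Uniqueness.} Given such a conic, take $F,l_1,l_2$ as in Lemma~\ref{lem:sign}, scaled so that $F-l_1^2=F_1$. Then
\[
F_1-(F-l_2^2)=(l_2+l_1)(l_2-l_1)
\]
defines the line pair, so $F-l_2^2=F_2$. From $F(z_o)=F_1(z_o)=0$ we get $l_1(z_o)=0$. So the factors $l_2\pm l_1$ satisfy \eqref{eq:uv}, and $F$ is the form \eqref{eq:F}.

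Let $C_3^{(i)}$ be the conic whose partition contains $\{P_1,P_{i+2}\}$. For $i=1,2$, Proposition~\ref{prop:top} gives the last assertion.
\end{proof}

\begin{exmple}
In affine coordinates $(t,x)$, two of the examples in \cite[\S5]{T} take the following form.
\[
\begin{array}{c|c|c|c|c|c}
\text{arrangement}&F&l_1&l_2&L&L'\\ \hline
1&9t^2-8x&t&x-2&x=t+2&x=1\\
2&2x-t^2+4&t&x&x=t&x=3t-4
\end{array}
\]
The points $P_1,\dots,P_4$ are $(-1,1)$, $(-2,4)$, $(2,4)$, $(1,1)$ in the first row, and $(2,2)$, $(-2,2)$, $(-1,-1)$, $(1,-1)$ in the second. In both rows $l_1/l_2$ takes the values $1,-1,1,-1$ at these points, so both give Zariski pairs.
\end{exmple}

\end{document}
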